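\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dk}{d_{\mathrm K}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\cP}{\mathcal P}
\newcommand{\SAMP}{\textsf{SAMP}}
\newcommand{\COND}{\textsf{COND}}
\newcommand{\NACOND}{\textsf{NACOND}}
\newcommand{\ALG}{\textsc{Constrictor}}

\title{\ALG: Optimal Distribution Testing with\\ Non-Adaptive Conditional Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

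\begin{abstract}
We determine, up to constant factors, how many non-adaptive conditional samples are needed to test equivalence, identity, and uniformity of distributions on $[n]$.

Our main result is an equivalence tester that makes $O(\log n/\ve^2)$ queries. Kamath and Tzamos gave a bound of $\tilde O(\log^{12}n/\ve^2)$. Kamath recently reduced this to $\tilde O(\log n/\ve^2)$, which hides powers of $\log\log n$ and $\log(1/\ve)$. We remove all of these factors and meet his lower bound. We also find the optimal dependence on the failure probability.

For identity and uniformity, we show that the complexity is $\Theta(\log n/\ve+1/\ve^2)$. This improves both the best upper bound and the best lower bound by as much as a polynomial factor, and shows that these two problems are strictly easier than equivalence.

The equivalence tester queries a single chain of sets, each a random half of the one before. Its analysis rests on a supermartingale showing that, along such a chain, $\ell_1$-distance is unlikely to disappear without first producing $\ell_2$-distance.
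\end{abstract}

\section{Introduction}
Distribution testing asks how many observations it takes to decide whether a distribution on a large domain has a given property~\cite{GR00,BFRSW00}. We consider three basic problems. In each, the distributions live on $[n]$, and ``far'' means at total variation distance at least $\ve$.
\begin{itemize}
\item {\bf Uniformity Testing:} Is an unknown $p$ equal to the uniform distribution $\mathcal U_n$, or far from it?
\item {\bf Identity Testing:} Is an unknown $p$ equal to an explicitly given $q$, or far from it?
\item {\bf Equivalence Testing:} Are two unknown distributions $p$ and $q$ equal, or far apart?
\end{itemize}
With ordinary samples (\SAMP) and constant $\ve$, the first two cost $\Theta(n^{1/2})$ and the third costs $\Theta(n^{2/3})$~\cite{Pan08,CDVV14}.

Chakraborty, Fischer, Goldhirsh, and Matsliah~\cite{CFGM16} and Canonne, Ron, and Servedio~\cite{CRS15} proposed a stronger oracle, which samples from the distribution conditioned on a set of the tester's choice. If the sets may be chosen adaptively (\COND), identity testing takes $\tilde O(1/\ve^2)$ queries~\cite{FJOPS15}, and equivalence testing takes $\tilde\Theta(\log\log n)$ for constant $\ve$~\cite{FJOPS15,CCK24}.

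Our subject is the non-adaptive model (\NACOND), in which every set is fixed before any answer is seen. Polylogarithmic testers for uniformity and identity appeared in~\cite{CFGM16}, and Acharya, Canonne, and Kamath~\cite{ACK18} proved that uniformity requires $\Omega(\log n)$ queries. With their algorithm \textsc{Anaconda}, Kamath and Tzamos~\cite{KT19} obtained $\tilde O(\log^{12}n/\ve^2)$ for equivalence, $\tilde O(\log^2n/\ve^2)$ for identity, and $O(\log n\log\log n/\ve^2)$ for uniformity. Chakraborty, Chakraborty, Kumar, and Meel~\cite{CCKM24} tested equivalence with $\tilde O(\log n)$ queries, for constant $\ve$, by allowing one round of adaptivity. The closest work to ours is a recent paper of Kamath~\cite{Kam26}. It gives a non-adaptive equivalence tester with query complexity
\begin{equation}\label{eq:previous}
O\left(\frac{\log(n/\ve)\,\log(1/\ve)\,\bigl(\log\log(n/\ve)+\log(1/\ve)\bigr)^2}{\ve^2}\right),
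\end{equation}
together with a lower bound of $\Omega(\log n/\ve^2)$.

These results leave a gap for each of the three problems, even when $\ve$ is constant. For uniformity and identity the gap widens as $\ve$ shrinks, since the known bounds are $\Omega(\log n+1/\ve^2)$ and $\tilde O(\log n/\ve^2)$. The following version of the open problems in~\cite{KT19} therefore remains.
\begin{question}\label{q:main}
What are the \NACOND{} query complexities of the three problems, up to constant factors? Is any one of them harder than another?
\end{question}

\subsection{Results and Discussion}
Throughout, $n\ge2$, $0<\ve\le1$, and $0<\delta\le1/3$, and all implied constants are absolute. Our main result closes the gap for equivalence testing.

\begin{theorem}[Non-Adaptive Equivalence Testing]\label{thm:equiv}
With $O(\log n/\ve^2)$ \NACOND{} queries to unknown distributions $p$ and $q$ on $[n]$, one can decide whether $p=q$ or $\dtv(p,q)\ge\ve$, with error probability at most $1/10$.
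\end{theorem}

We can also determine the cost of any other level of confidence. The corresponding question for \SAMP{} was settled in~\cite{DGKPP21}.

\begin{theorem}[Equivalence Testing with High Confidence]\label{thm:delta}
Equivalence can be tested with error probability at most $\delta$ using
\[
O\left(\frac{\log(1/\delta)}{\ve^2}\,\log\left(2+\frac{n}{\log(1/\delta)}\right)\right)
\]
\NACOND{} queries. For $\ve\le1/100$ and all $n$ and $\delta$, this is optimal up to a constant factor.
\end{theorem}

When $q$ is known, the factors $\log n$ and $1/\ve^2$ no longer multiply.

\begin{theorem}[Non-Adaptive Identity and Uniformity Testing]\label{thm:identity}
For every given $q$ on $[n]$, one can decide whether $p=q$ or $\dtv(p,q)\ge\ve$, with error probability at most $1/3$, using
\[
O\left(\frac{\log n}{\ve}+\frac1{\ve^2}\right)
\]
\NACOND{} queries to $p$. For $\ve\le1/100$ and $q=\mathcal U_n$, this is optimal up to a constant factor.
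\end{theorem}

\begin{table}[ht]\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|c|}\hline
&{\bf Uniformity}&{\bf Identity}&{\bf Equivalence}\\\hline
Previous upper bound&$O\bigl(\frac{\log n\log\log n}{\ve^2}\bigr)$ \cite{KT19}&Eq.~\eqref{eq:previous} \cite{Kam26}&Eq.~\eqref{eq:previous} \cite{Kam26}\\\hline
Previous lower bound&\multicolumn{2}{c|}{$\Omega\bigl(\log n+\frac1{\ve^2}\bigr)$ \cite{ACK18,CRS15}}&$\Omega\bigl(\frac{\log n}{\ve^2}\bigr)$ \cite{Kam26}\\\hline
This work&\multicolumn{2}{c|}{$\Theta\bigl(\frac{\log n}{\ve}+\frac1{\ve^2}\bigr)$}&$\Theta\bigl(\frac{\log n}{\ve^2}\bigr)$\\\hline
\end{tabular}
\caption{Query complexity in the \NACOND{} model, at constant error probability.}\label{tab:results}
\end{table}

Table~\ref{tab:results} gives the answer to Question~\ref{q:main}. Uniformity and identity have the same complexity, and equivalence is harder by a factor of $\Theta(\min\{1/\ve,\log n\})$. For example, at $\ve=1/\log n$ the complexities are $\Theta(\log^2n)$ and $\Theta(\log^3n)$. The gain of Theorem~\ref{thm:equiv} over~\cite{Kam26} lies in the lower-order factors of~\eqref{eq:previous}, whereas the gain of Theorem~\ref{thm:identity} can be polynomial. For constant $\delta$, the lower bound in Theorem~\ref{thm:delta} is due to~\cite{Kam26}. Our constants are large, and we have not tried to optimize them.

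\subsection{Techniques and Proof Ideas}
Like~\cite{KT19,Kam26}, we query random sets of geometrically varying sizes. Those algorithms look for one discrepant symbol in one set. Since they examine at least $\log n$ sets, they lose a factor of $\log\log n$ in a union bound. We add up the evidence from different sets instead:
\begin{quote}
Start from the whole domain and repeatedly discard a random half. On each set, estimate the squared $\ell_2$-distance between the two conditional distributions, and the collision probability of their average. Reject if the running total of the distances ever exceeds a constant times $\ve^2$ times one plus the running total of the collision probabilities.
\end{quote}
The collision probabilities govern the variance of the distance estimates, so this threshold grows with the noise. We must show that the signal overtakes it. Let $A$ be the set where $p>q$, and follow the advantage $p_S(A)-q_S(A)$ as $S$ shrinks. It starts at $\ve$ or more and ends at zero. We show that, by convexity, collision probability tends to \emph{increase} the advantage, and that only $\ell_2$-distance can push it down. So by the time the advantage is gone, the accumulated distance must have outweighed the accumulated collision probability. The distance estimator is that of~\cite{CDVV14}, and repeated halving is a classical device (see, e.g.,~\cite{VV86}). The new ingredient is the supermartingale that makes this argument precise.

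For identity testing, we consider the symbols where $p$ exceeds $q$. If the ratio $p(i)/q(i)$ is at most about $1/\sqrt\ve$, we can find such symbols by sampling from $q$ ourselves. We then compare them with groups of lighter symbols, an idea from the adaptive testers of~\cite{CRS15,FJOPS15}, and divide our effort by Levin's work investment strategy~\cite{Gol14}. Only symbols with larger ratios require a search over $\log n$ scales. These are revealed by a five-fold collision, at a cost of $O(1/\ve)$ per scale.

The hard instance for Theorem~\ref{thm:delta} is a variant of the one in~\cite{Kam26}, which combines the random support of~\cite{ACK18} with the perturbation of~\cite{Pan08}. Our analysis differs: we let the oracle reveal an exponential waiting time with each answer, which makes the likelihood factor over the symbols. Such latent variables are used in inference for choice models~\cite{CD12}. The same tool gives the lower bound for uniformity.

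\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:alg} presents \ALG. Sections~\ref{sec:equiv} and~\ref{sec:identity} prove the upper bounds for equivalence and identity. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:open} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}
We write $\log$ for the base-$2$ logarithm, $y^+=\max\{y,0\}$, and $x(S)=\sum_{i\in S}x(i)$ for a vector $x$. A \emph{rate-$t$ subset} of a set keeps each element independently with probability $t$. A tester \emph{accepts} when it declares that $p=q$. Its query complexity is the worst-case total number of queries.

\begin{definition}
For nonempty $S\subseteq[n]$, let $p_S(i)=p(i)/p(S)$ for $i\in S$ and $p_S(i)=0$ otherwise. If $p(S)=0$, let $p_S$ be uniform on $S$, as in~\cite{CFGM16,KT19,Kam26}. A tester with \NACOND{} access lists all of its query sets at the outset, with repetitions allowed. For each query $S$ to $p$, it then receives an independent sample from $p_S$.
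\end{definition}

We use the distances $\dtv(p,q)=\sum_i(p(i)-q(i))^+$ and $\dk(p,q)=\max_j|p([j])-q([j])|$. The Kullback--Leibler divergence $\KL$ is measured in nats. Besides textbook inequalities, we need the following three facts.

\begin{fact}[Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas90}]\label{fact:dkw}
The empirical distribution $\hat p$ of $m$ samples from $p$ satisfies $\Pr[\dk(\hat p,p)>t]\le2e^{-2mt^2}$ for all $t>0$. Hence $\E[\dk(\hat p,p)]\le2/\sqrt m$.
\end{fact}

\begin{fact}[H\'ajek--R\'enyi inequality~\cite{HR55}]\label{fact:hr}
Let $D_0,\dots,D_{L-1}$ be independent with mean zero, let $0<b_1\le\dots\le b_L$, and let $t>0$. Then
\[
\Pr\Bigl[\exists J\in[L]:\ \Bigl|\sum_{j<J}D_j\Bigr|\ge tb_J\Bigr]\le\frac1{t^2}\sum_{j<L}\frac{\Var[D_j]}{b_{j+1}^2}.
\]
\end{fact}

\begin{fact}[Poisson moments, cf.~\cite{CDVV14}]\label{fact:poi}
If $X\sim\Poi(a)$ and $Y\sim\Poi(b)$ are independent, then $(X-Y)^2-X-Y$ has mean $(a-b)^2$ and variance $2(a+b)^2+4(a+b)(a-b)^2$. In particular, $X(X-1)$ has mean $a^2$ and variance $2a^2+4a^3$.
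\end{fact}

\section{Algorithm}\label{sec:alg}
Algorithm~\ref{alg:main} describes \ALG. The absolute constant $\kappa\in(0,1)$ comes from Lemma~\ref{lem:chain} below.

\begin{algorithm}[htb]
\begin{algorithmic}[1]
\State Set $\gamma=\kappa\ve^2/2$, $m=3600/\gamma$, and $L=\lceil\log(50n)\rceil$.
\State Let $S_0=[n]$. For $0\le j<L$, let $S_{j+1}$ be a rate-$\frac12$ subset of $S_j$.
\State Draw independent $M_j,M'_j\sim\Poi(m)$ for $0\le j<L$.
\State If $\sum_j(M_j+M_j')>100mL$, accept and stop.\label{ln:cap}
\State For each $j<L$ with $S_j\ne\emptyset$, query $S_j$ $M_j$ times on $p$ and $M'_j$ times on $q$.
\State Let $X_{ji}$ and $Y_{ji}$ count the answers equal to $i$ at level $j$, from $p$ and $q$ respectively. Compute
\[
\hat g_j=\frac1{m^2}\sum_i\bigl((X_{ji}-Y_{ji})^2-X_{ji}-Y_{ji}\bigr),\qquad
\hat v_j=\frac1{4m^2}\sum_i(X_{ji}+Y_{ji})(X_{ji}+Y_{ji}-1).
\]
\State Reject if $\sum_{j<J}\hat g_j\ge\gamma\bigl(1+\sum_{j<J}\hat v_j\bigr)$ for some $J\in[L]$. Otherwise accept.
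\end{algorithmic}
\caption{\ALG: testing equivalence with \NACOND{} access to $p$ and $q$}\label{alg:main}
\end{algorithm}

The queries are determined before any answer is seen, and there are at most $100mL=O(\log n/\ve^2)$ of them.

\section{Analysis for Equivalence Testing}\label{sec:equiv}
For nonempty $S$, define
\[
g(S)=\|p_S-q_S\|_2^2,\qquad v(S)=\Bigl\|\frac{p_S+q_S}2\Bigr\|_2^2,
\]
and let $g(\emptyset)=v(\emptyset)=0$. Write $g_j=g(S_j)$, $v_j=v(S_j)$, $G_J=\sum_{j<J}g_j$, and $V_J=\sum_{j<J}v_j$. The analysis rests on one structural lemma.

\begin{lemma}\label{lem:chain}
There is an absolute constant $\kappa\in(0,1)$ with the following property. If $\dtv(p,q)\ge\ve$, then with probability at least $24/25$ some $J\in[L]$ satisfies $G_J\ge\kappa\ve^2(1+V_J)$.
\end{lemma}

We first deduce the main theorem, and prove the lemma in Section~\ref{sec:halving}.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
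By Markov's inequality, Line~\ref{ln:cap} stops the algorithm with probability at most $1/50$. It therefore suffices to show that the algorithm without this line errs with probability at most $2/25$.

Condition on the chain. The counts are then independent Poisson variables. Fact~\ref{fact:poi} gives $\E[\hat g_j]=g_j$, $\E[\hat v_j]=v_j$, and
\[
\Var[\hat g_j]\le\frac{8v_j}{m^2}+\frac{8g_j}m,\qquad\Var[\hat v_j]\le\frac{v_j}{2m^2}+\frac{2v_j}m\le\frac{3v_j}m.
\]
Put $W_j=\hat g_j/\gamma-\hat v_j$, so that the algorithm rejects exactly when $\sum_{j<J}W_j\ge1$ for some $J$. Put also $u_j=v_j+g_j/\gamma$ and $U_J=\sum_{j<J}u_j$. Since $m\ge m\gamma=3600$,
\[
\Var[W_j]\le\frac{16v_j}{(m\gamma)^2}+\frac{16g_j}{m\gamma^2}+\frac{6v_j}m\le\frac{u_j}{225}.
\]
Moreover, $\sum_ju_j/(1+U_{j+1})^2\le\sum_j\bigl(\frac1{1+U_j}-\frac1{1+U_{j+1}}\bigr)\le1$. By Fact~\ref{fact:hr}, except with probability $9/225=1/25$,
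\begin{equation}\label{eq:uniform}
\Bigl|\sum_{j<J}W_j-\Bigl(\frac{G_J}\gamma-V_J\Bigr)\Bigr|<\frac13\Bigl(1+V_J+\frac{G_J}\gamma\Bigr)\qquad\text{for all }J\in[L].
\end{equation}

Suppose \eqref{eq:uniform} holds. If $p=q$, then every $G_J$ is zero, every partial sum is below $1/3$, and the algorithm accepts. If instead the event of Lemma~\ref{lem:chain} occurs, then $G_J/\gamma\ge2(1+V_J)$ for some $J$. For this $J$,
\[
\sum_{j<J}W_j>\frac23\cdot\frac{G_J}\gamma-\frac43V_J-\frac13\ge1,
\]
and the algorithm rejects.
\end{proof}

\subsection{Random Halving}\label{sec:halving}
Fix $A=\{i:p(i)>q(i)\}$. Define the \emph{advantage} of a set $S$ to be $\Delta(S)=p_S(A)-q_S(A)$ if $p(S)q(S)>0$, and $\Delta(S)=0$ otherwise. Thus $\Delta([n])=\dtv(p,q)$ and $\Delta(\emptyset)=0$. For a parameter $\lambda>0$, we use the potential
\[
\Psi(S)=\max\{\Delta(S),\lambda\}^{-1/2}.
\]

\begin{lemma}\label{lem:step}
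If $\Delta(S)>\lambda$ and $S'$ is a rate-$\frac12$ subset of $S$, then
\[
\E[\Psi(S')]\le\Psi(S)\exp\left(\frac{38\,g(S)}{\lambda^2}-\frac{v(S)}{24}\right).
\]
\end{lemma}

\begin{proof}
Abbreviate $\Delta=\Delta(S)$, $g=g(S)$, and $v=v(S)$. Let $P=p_S$, $Q=q_S$, $\mu=(P+Q)/2$, $z=P-Q$, and $A'=A\cap S'$. For $i\in S$, let $\sigma_i=1$ if $i\in S'$ and $\sigma_i=-1$ otherwise. Define
\[
\zeta=\sum_{i\in S}\sigma_i\mu(i),\qquad\xi=\sum_{i\in S}\sigma_iz(i),
\]
and let $\zeta_A,\xi_A$ be the same sums over $S\cap A$. All four have mean zero, with $\E[\zeta_A^2]\le\E[\zeta^2]=v$ and $\E[\xi_A^2]\le\E[\xi^2]=g$. Also,
\[
2\mu(S')=1+\zeta,\qquad2\mu(A')=\mu(A)+\zeta_A,\qquad2z(S')=\xi,\qquad2z(A')=\Delta+\xi_A.
\]
Let $\theta=\mu(A')/\mu(S')\in[0,1]$, with $\theta=0$ if $\mu(S')=0$, and set
\[
w=\sqrt{1+\zeta}\in[0,\sqrt2],\qquad\eta=\frac{\xi_A-\theta\xi}\Delta.
\]

\emph{A pointwise bound.} Consider
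\[
D=P(A')Q(S')-Q(A')P(S')=z(A')\mu(S')-\mu(A')z(S').
\]
This is a positive multiple of $p(A')q(S'\setminus A)-q(A')p(S'\setminus A)$, so $D\ge0$ by the choice of $A$. If $P(S')Q(S')>0$, then $\Delta(S')=D/(P(S')Q(S'))$, and the denominator is at most $\mu(S')^2$. If $P(S')Q(S')=0$, then $D=\Delta(S')=0$. So whenever $\mu(S')>0$,
\begin{equation}\label{eq:adv}
\Delta(S')\ge\frac D{\mu(S')^2}=\frac{\Delta(1+\eta)}{w^2}.
\end{equation}
If $\mu(S')=0$, then $z(A')=0$ and so $\eta=-1$. Hence \eqref{eq:adv} applies whenever $\eta\ge-1/2$. In that range $(1+\eta)^{-1/2}\le1-\eta/2+\eta^2$, so $\Psi(S')/\Psi(S)\le w(1-\eta/2+\eta^2)$. When $\eta<-1/2$, we use $\Psi(S')/\Psi(S)\le\sqrt{\Delta/\lambda}\le4\eta^2\sqrt{\Delta/\lambda}$. Both bounds are nonnegative for every $\eta$, so their sum is always a valid bound. As $w\le2\sqrt{\Delta/\lambda}$, we obtain
\begin{equation}\label{eq:pointwise}
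\frac{\Psi(S')}{\Psi(S)}\le w-\frac{w\eta}2+6\sqrt{\frac\Delta\lambda}\,\eta^2.
\end{equation}
We bound the expectations of the three terms in turn.

\emph{The first term.} We have $w=1+\zeta/2-(w-1)^2/2$ and $(w-1)^2=\zeta^2/(1+w)^2\ge\zeta^2/6$. Therefore $\E[w]\le1-v/12$.

\emph{The second term.} Since $\xi_A$ and $\xi$ have mean zero,
\[
\Delta\cdot\E[w\eta]=\E[(w-1)\xi_A]-\E[(w\theta-\mu(A))\xi].
\]
Both $|w-1|=|\zeta|/(1+w)$ and $|w-w^2|=w|\zeta|/(1+w)$ are at most $|\zeta|$. As $w^2\theta=\mu(A)+\zeta_A$, it follows that $|w\theta-\mu(A)|\le|\zeta_A|+|\zeta|$. The Cauchy--Schwarz and AM--GM inequalities now give
\[
\frac{|\E[w\eta]|}2\le\frac{3\sqrt{vg}}{2\Delta}\le\frac v{24}+\frac{14g}{\lambda^2}.
\]

\emph{The third term.} Since $\E[\eta^2]\le4g/\Delta^2$ and $\Delta>\lambda$, its expectation is at most $24g/\lambda^2$.

Altogether, the right side of \eqref{eq:pointwise} has expectation at most $1-v/24+38g/\lambda^2$. The lemma follows from $1+y\le e^y$.
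\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Take $\lambda=\ve/150^2$. Let $\tau$ be the first $j$ with $\Delta(S_j)\le\lambda$, or $L$ if there is none. Note that $\tau\ge1$. By Lemma~\ref{lem:step}, the process
\[
\Phi_j=\Psi(S_j)\exp\left(\frac{V_j}{24}-\frac{38G_j}{\lambda^2}\right),
\]
stopped at $\tau$, is a nonnegative supermartingale with $\Phi_0\le\ve^{-1/2}$. So $\Phi_\tau\le50\ve^{-1/2}$ except with probability $1/50$. Also, $S_L$ is empty except with probability $n2^{-L}\le1/50$.

Suppose both events hold. Then $\Delta(S_\tau)\le\lambda$, so $\Psi(S_\tau)=150\ve^{-1/2}$, and the exponential factor in $\Phi_\tau$ is at most $1/3<1/e$. Hence $38G_\tau/\lambda^2\ge1+V_\tau/24$. This proves the lemma with $J=\tau$ and $\kappa=(38\cdot24\cdot150^4)^{-1}$.
\end{proof}

\subsection{High Confidence}
Repeating \ALG{} would cost $O(\log(1/\delta)\log n/\ve^2)$ queries. To do better when $\delta$ is very small, we begin each repetition from a small random set.

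\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:delta}]
Let $d=\lceil\log(1/\delta)\rceil$ and $k=100d$. We run two tests and reject if either one does.

The first test uses ordinary samples, that is, queries to $[n]$. It rejects if the empirical distributions satisfy $|\hat p(F)-\hat q(F)|\ge\ve/4$ for some set $F$ with $|F|\le k$. There are at most $(e(1+n/k))^k$ such sets. By Hoeffding's inequality, $O(d\log(2+n/d)/\ve^2)$ samples estimate all the differences $p(F)-q(F)$ with error below $\ve/4$, except with probability $\delta/2$.

The second test takes the majority of $\Theta(d)$ independent trials. A trial draws a rate-$\frac1d$ subset $R$ of $[n]$. If $2\le|R|\le25n/d$, it runs \ALG{} on $p_R$ and $q_R$ with distance parameter $\ve/200$. Otherwise it accepts. The oracles can be simulated because $(p_R)_S=p_S$ for $S\subseteq R$, and each trial makes $O(\log(2+n/d)/\ve^2)$ queries.

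If $p=q$, each trial rejects with probability at most $1/10$, so the total error is at most $\delta$. Now suppose $\dtv(p,q)\ge\ve$. If $|p(F)-q(F)|\ge\ve/2$ for some $F$ with $|F|\le k$, the first test succeeds. So assume there is no such $F$.

Let $z^+=(p-q)^+$ and $z^-=(q-p)^+$. Delete the $k$ largest entries of $z^+$. The remaining entries are each at most $\ve/(2k)$, and their sum $s$ is at least $\ve/2$. Their sum over $R$ has mean $s/d$ and variance at most $\ve s/(2kd)$. By Chebyshev's inequality, $z^+(R)\ge\ve/(4d)$ except with probability $4d/k=1/25$. The same holds for $z^-$. By Markov's inequality, each of $p(R)+q(R)\le50/d$ and $|R|\le25n/d$ fails with probability at most $1/25$.

When all four events hold, $|R|\ge2$ and $p(R),q(R)>0$. By symmetry, assume $p(R)\le q(R)$. Then
\[
\dtv(p_R,q_R)=\sum_{i\in R}\left(\frac{p(i)}{p(R)}-\frac{q(i)}{q(R)}\right)^+\ge\frac{z^+(R)}{q(R)}\ge\frac\ve{200}.
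\]
So each trial rejects with probability at least $\frac{21}{25}\cdot\frac9{10}>\frac34$, and the majority rejects except with probability $\delta$.
\end{proof}

\section{Analysis for Identity Testing}\label{sec:identity}
This section proves the upper bound in Theorem~\ref{thm:identity}. Since $q$ is known, we may assume $q(1)\ge\dots\ge q(n)$. Define
\[
T_i=\{i,\dots,n\},\qquad x_i=q(T_i),\qquad I=\{i:x_i\ge\ve/10\}.
\]
The set $I$ is an initial segment, and $q(i)\ge x_i/n\ge\ve/(10n)$ for $i\in I$. We measure the excess of $p$ on the tails by
\[
e_i=(p(T_i)-x_i)^+,\qquad\rho_i=1+\frac{e_i}{x_i}\quad(i\in I),\qquad\Gamma(p)=\max_{i\in[n]}e_i+\sum_{i\in I}\frac{q(i)e_i}{x_i}.
\]
If $\Gamma(p)<\ve/10$, then $\rho_i\le2$ for all $i\in I$. Let $B=C_0/\sqrt\ve$, where the constant $C_0\ge2$ is fixed in Section~\ref{sec:spikes}. We call the elements of $H=\{i\in I:p(i)>Bq(i)\}$ \emph{spikes}. Consider three cases:
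\begin{itemize}
\item[I.] $\Gamma(p)\ge\ve/10$.
\item[II.] $\Gamma(p)<\ve/10$ and $p(H)\ge2\ve/5$.
\item[III.] $\Gamma(p)<\ve/10$ and $\sum_{i\in I\setminus H}(p(i)-\rho_iq(i))^+\ge2\ve/5$.
\end{itemize}

\begin{lemma}\label{lem:cases}
For each of the three cases, there is a non-adaptive test with $O(\log n/\ve+1/\ve^2)$ queries that rejects with probability at most $1/100$ if $p=q$, and with probability at least $98/100$ in that case.
\end{lemma}

Given the lemma, we run all three tests and reject if any of them does. It remains to check that the cases cover every $p$ with $\dtv(p,q)\ge\ve$. The set $[n]\setminus I$ is empty or a tail, so $p([n]\setminus I)\le\ve/10+\max_ie_i$. Outside Case I, therefore,
\[
\sum_{i\in I}(p(i)-\rho_iq(i))^+\ge\ve-p([n]\setminus I)-\sum_{i\in I}\frac{q(i)e_i}{x_i}\ge\ve-\frac\ve{10}-\Gamma(p)\ge\frac{4\ve}5.
\]
The spikes contribute at most $p(H)$ to the left side, so Case II or Case III holds.

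The next three subsections prove Lemma~\ref{lem:cases}. Two of them use the following construction. Suppose $i\in I$ and $q(i)\le t\le x_i$. Scan $T_i$, closing a group whenever its $q$-mass reaches $t$, and merge any remainder into the last group. This partitions $T_i$ into groups of $q$-mass between $t$ and $3t$. Write $F\sim\mathcal F(i,t)$ for a uniformly random group. Since $p(T_i)\le\rho_iq(T_i)$,
\begin{equation}\label{eq:group}
t\le q(F)\le3t,\qquad\E[p(F)]\le\rho_i\,\E[q(F)].
\end{equation}

\subsection{Case I: Heavy Tails}
Take $m=\lceil C/\ve^2\rceil$ ordinary samples, and reject if their empirical distribution has $\Gamma(\hat p)\ge\ve/20$. Here $\Gamma(\hat p)$ uses the same $x_i$ and $I$ as above.

For $i\in I$ we have $\sqrt{p(T_i)}\le\sqrt{x_i}+e_i/(2\sqrt{x_i})\le\sqrt{x_i}+2e_i/\sqrt\ve$. Also, $\sum_{i\in I}q(i)/\sqrt{x_i}\le\int_0^1x^{-1/2}\,dx=2$. With Fact~\ref{fact:dkw}, these give
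\[
\E|\Gamma(\hat p)-\Gamma(p)|\le\frac2{\sqrt m}+\sum_{i\in I}\frac{q(i)}{x_i}\sqrt{\frac{p(T_i)}m}\le\frac{4+2\Gamma(p)/\sqrt\ve}{\sqrt m}\le\frac{4\ve+2\Gamma(p)}{\sqrt C}.
\]
If $p=q$, then $\Gamma(p)=0$, and an error requires a deviation of $\ve/20$. In Case I, an error requires a deviation of $\Gamma(p)/2$. By Markov's inequality each has probability at most $84/\sqrt C$, which is at most $1/100$ for large $C$.

\subsection{Case II: Spikes}\label{sec:spikes}
A \emph{round} has one independent level for each power of two $u\in[\ve/(20n),1]$. Level $u$ chooses a rate $t$ and sets $R\subseteq S$ as follows.
\begin{itemize}
\item If $u>\ve^2/10$, let $t=1$ and $R=S=[n]$.
\item If $u\le\ve^2/10$, let $t=u/\ve\le\ve/10$. Let $i_t$ be the first $i\in I$ with $q(i)\le t$, and skip the level if there is none. Independently draw $F\sim\mathcal F(i_t,t)$ and a rate-$t$ subset $R$ of $[n]$. Let $S=R\cup F$.
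\end{itemize}
In both cases $q(S)\ge t$ and $1\le t/u\le10/\ve^2$. The level makes $\lceil200t/u\rceil\le201t/u$ queries to $S$. It rejects if some $i\in R$ with $q(i)\le2u/B$ is returned at least five times. The test runs $200$ independent rounds and rejects if any level does.

The costs of the levels of the first kind form a geometric series with sum $O(1/\ve^2)$. There are $O(\log n)$ levels of the second kind, and each costs $O(1/\ve)$.

Suppose $p=q$. A symbol $i$ lies in $R$ with probability $t$. Given the sets, it is returned at least five times with probability at most $(201q(i)/u)^5$. So a round rejects with probability at most
\[
\sum_i\sum_{u\ge Bq(i)/2}\frac{201t}u\,q(i)\left(\frac{201q(i)}u\right)^4\le\frac{2010}{\ve^2}\cdot2\left(\frac{402}B\right)^4=4020\left(\frac{402}{C_0}\right)^4.
\]
Fix $C_0$ so that this is at most $1/20000$. The test then rejects with probability at most $1/100$.

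Now suppose Case II holds. The sets $H_u=\{i\in H:u\le p(i)<2u\}$ partition $H$, because spikes have $p(i)>\ve/(10n)$. Every $i\in H_u$ has $q(i)\le2u/B\le t$, so level $u$ is not skipped if $H_u\ne\emptyset$. We claim that
\[
\Pr[R\cap H_u\ne\emptyset]\ge\frac12\min\left\{1,\frac{p(H_u)}{2\ve}\right\}.
\]
This is clear for levels of the first kind. For the second kind, the probability is at least $1-e^{-t|H_u|}$, and $t|H_u|\ge p(H_u)/(2\ve)$.

Condition on $i$ being the first element of $R\cap H_u$. For a level of the second kind, \eqref{eq:group} bounds the conditional expectation of $p(S)$ by $2u+t+6t\le9t$. For the first kind, $p(S)=t$. Thus $p(S)\le18t$ with probability at least $1/2$. In that event, the number of times $i$ is returned is binomial with mean at least $200/18>11$. By Chebyshev's inequality, it is at least five with probability at least $1/2$.

So level $u$ rejects with probability at least $\frac18\min\{1,p(H_u)/(2\ve)\}$. Since $p(H)\ge2\ve/5$, these bounds sum to at least $1/40$ in each round. By independence, the test accepts with probability at most $e^{-5}<1/100$.

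\subsection{Case III: Moderate Excess}
To \emph{probe} a symbol $i\in I$, draw a fresh $F\sim\mathcal F(i,q(i))$ and query $S=F\cup\{i\}$ once. With $s=q(S)/q(i)\in[1,4]$, record
\[
Y=s\bigl(s\cdot\mathbf 1[\text{the answer is }i]-1\bigr)\in[-4,12].
\]
If $p=q$, then $\E[Y]=0$. In general, let $b_i=(1-\rho_iq(i)/p(i))^+$, with $b_i=0$ if $p(i)=0$ or $i\notin I$. Suppose $b_i>0$. Applying $y-1\ge1-1/y$ to $y=sp(i)/p(S)$ gives
\[
\E[Y\mid F]\ge\frac{q(S)}{q(i)}-\frac{p(S)}{p(i)}=\frac{q(F)}{q(i)}-\frac{p(F)}{p(i)},
\]
whether or not $i\in F$. By \eqref{eq:group}, it follows that $\E[Y]\ge b_i\,\E[q(F)]/q(i)\ge b_i$.

Let $\beta$ range over the powers of two in $[\ve/40,1/2]$, and put $f(\beta)=q(\{i:b_i\ge\beta\})$. We claim that in Case III,
\begin{equation}\label{eq:levin}
f(\beta)\ge c\,(\ve/\beta)^{3/2}\qquad\text{for some such }\beta,
\end{equation}
where $c>0$ is an absolute constant. Indeed, for $i\in I\setminus H$ we always have $p(i)\le Bq(i)$, and we have $p(i)\le2\rho_iq(i)\le4q(i)$ if $b_i<1/2$. The smallest $\beta$ is below $\ve/20$. Grouping the symbols by the size of $b_i$,
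\[
\frac{2\ve}5\le\sum_{i\in I\setminus H}p(i)b_i\le\frac\ve5+\sum_\beta8\beta f(\beta)+Bf(1/2).
\]
Note that $\sum_\beta\beta^{-1/2}\le22/\sqrt\ve$. If \eqref{eq:levin} failed, the right side would be at most $\ve/5+c(176+3C_0)\ve$, a contradiction for small $c$.

The test is as follows. For each $\beta$, draw $\lceil(5/c)(\beta/\ve)^{3/2}\rceil$ symbols from $q$, which requires no queries. Probe each drawn symbol that lies in $I$ a total of $\lceil C\beta^{-2}\log y_\beta\rceil$ times, where $y_\beta=80\beta/\ve\ge2$. Reject if the probes of some draw have average at least $\beta/2$.

There are $O(y_\beta^{3/2})$ draws for each $\beta$, and the $y_\beta$ form a geometric progression. So the number of queries is $O\bigl(\ve^{-2}\sum_\beta y_\beta^{-1/2}\log y_\beta\bigr)=O(1/\ve^2)$. By Hoeffding's inequality, an average differs from its mean by $\beta/2$ or more with probability at most $2y_\beta^{-C/512}$. For large $C$, a union bound shows that no average does so, except with probability $1/100$. In that event the test accepts if $p=q$. In Case III, \eqref{eq:levin} implies that some draw has $b_i\ge\beta$, except with probability $e^{-5}$, and this draw causes rejection. This completes the proof of Lemma~\ref{lem:cases}.\qed

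\section{Lower Bounds}\label{sec:lower}
Fixing a tester's coins fixes its queries $S_1,\dots,S_N$ to $p$. We define the \emph{load} of symbol $i$ as $r_i=\sum_{t:\,i\in S_t}1/|S_t|$, so that $\sum_ir_i=N$. For every $y\ge0$, summing two geometric series gives
\begin{equation}\label{eq:dyadic}
\sum_{\pi\in\{1,1/2,1/4,\dots\}}\ \sum_i\min\left\{\pi,\frac{y^2r_i^2}\pi\right\}\le\sum_i4yr_i=4yN.
\end{equation}
For a nonzero vector $w\ge0$, let $\cP_w$ be the law of the answers when $p=w/\|w\|_1$. Both lower bounds use the following lemma.

\begin{lemma}\label{lem:clock}
Fix a nonzero $\bar w\ge0$. Let $w(i)=\bar w(i)(1+a_i)$, where the $a_i>-1$ are independent, finitely supported, and have mean zero. For $\bar w(i)>0$ put $\ell_i=\sum_{t:\,i\in S_t}\bar w(i)/\bar w(S_t)$, and otherwise put $\ell_i=0$. Let $\E[\cP_w]$ denote the mixture over $w$.
\begin{itemize}
\item[(a)] $\KL(\cP_{\bar w}\,\|\,\E[\cP_w])\le\sum_i\ell_i^2\,\E[a_i^2]$.
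\item[(b)] If each $a_i$ equals $0,\alpha,-\alpha$ with probabilities $\frac12,\frac14,\frac14$, where $0<\alpha\le\frac14$, then
\[
\KL(\cP_{\bar w}\,\|\,\E[\cP_w])\le\sum_i\min\{1,5\alpha^4\ell_i^2\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Queries with $\bar w(S_t)=0$ are answered uniformly under every $w$. We discard them, along with the symbols of weight zero. Let the oracle attach to answer $t$ an independent exponential time $\tau_t$ of rate $w(S_t)$. This can only increase the divergence. A pair $(i,\tau_t)$ has density $w(i)e^{-w(S_t)\tau_t}$. So the whole transcript has density $\prod_iw(i)^{N_i}e^{-w(i)\Lambda_i}$, where $N_i$ counts the answers equal to $i$ and $\Lambda_i=\sum_{t:\,i\in S_t}\tau_t$. As the $a_i$ are independent, the divergence between the timed transcripts equals
\[
\sum_i\E_{\bar w}[-\ln Z_i],\qquad\text{where }Z_i=\E_{a_i}\left[(1+a_i)^{N_i}e^{-a_i\bar w(i)\Lambda_i}\right].
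\]

(a) If $N_i=0$, Jensen's inequality gives $Z_i\ge1$. If $N_i\ge1$, apply Jensen's inequality to the law of $a_i$ reweighted by $1+a_i$:
\[
\ln Z_i\ge(N_i-1)\,\E[(1+a_i)\ln(1+a_i)]-\bar w(i)\Lambda_i\,\E[a_i^2]\ge-\bar w(i)\Lambda_i\,\E[a_i^2].
\]
In both cases, $-\ln Z_i\le N_i\cdot\bar w(i)\Lambda_i\cdot\E[a_i^2]$. Under $\bar w$, the variables $N_i$ and $\bar w(i)\Lambda_i$ are independent, and each has mean $\ell_i$.

(b) Here $Z_i\ge1/2$, so $-\ln Z_i\le1$. This suffices unless $\alpha^2\ell_i\le1/2$, which we now assume. We have $-\ln Z\le1-Z+(Z-1)^2$ for $Z\ge1/2$. Also $\E_{\bar w}[Z_i]=1$, since $Z_i$ is the likelihood ratio when only symbol $i$ is perturbed. Hence $\E_{\bar w}[-\ln Z_i]\le\E_{\bar w}[Z_i^2]-1$.

Let $a,a'$ be independent copies of $a_i$. Let $t$ range over the queries containing $i$, and write $y_t=\bar w(i)/\bar w(S_t)\le1$. Integrating over each answer and each time,
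\[
\E_{\bar w}[Z_i^2]=\E_{a,a'}\prod_t\frac{1+y_t(a+a'+aa')}{1+y_t(a+a')}\le\E_{a,a'}[e^h],\qquad h=\sum_t\frac{y_taa'}{1+y_t(a+a')}.
\]
Now $|h|\le2\alpha^2\ell_i\le1$, and
\[
\E[h]=\sum_t\frac{\alpha^2y_t}{16}\left(\frac1{1+2\alpha y_t}+\frac1{1-2\alpha y_t}-2\right)\le\alpha^4\sum_ty_t^3\le\alpha^4\ell_i^2.
\]
Since $e^h\le1+h+h^2$, we get $\E_{\bar w}[Z_i^2]-1\le5\alpha^4\ell_i^2$.
\end{proof}

\subsection{Equivalence Testing}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:delta}]
Let $d=\lceil\log(1/\delta)\rceil$. Suppose an event has probability at least $1-\delta$ under one law and at most $5\delta/4$ under a second. Then the divergence of the first law from the second is $\Omega(d)$. Indeed, it is at least $1/8$ by Pinsker's inequality, and at least $(1-\delta)\ln\frac4{5\delta}-\ln2$ by data processing.

Let $C_1$ be a large constant. If $n<C_1d$, take $q=(\frac12,\frac12,0,\dots,0)$, and let $p$ be either $q$ or $(\frac12+\ve,\frac12-\ve,0,\dots,0)$. Each query contributes divergence $O(\ve^2)$. So $N=\Omega(d/\ve^2)$, as required.

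Otherwise, let $\Pi$ be the set of powers of two in $[C_1d/n,1]$, so that $|\Pi|=\Omega(\log(2+n/d))$. Draw a uniform $\pi\in\Pi$ and a rate-$\pi$ subset $K$ of $[n]$. Let $\bar w$ be the indicator vector of $K$, and let $q$ be uniform on $K$. In the first experiment, $p=q$. In the second, $p=w/\|w\|_1$, with $w$ as in Lemma~\ref{lem:clock}(b) and $\alpha=10\ve$. If $K$ is empty, let $p=q=\mathcal U_n$ in both.

By Chernoff bounds, except with probability $\delta/4$, the set $K$ is nonempty and each of the values $\pm\alpha$ occurs on at least $|K|/8$ of its elements. In that event, pair up elements of opposite signs. Each pair contributes at least $2\alpha/\|w\|_1\ge8\alpha/(5|K|)$ to $\|p-q\|_1$, so $\dtv(p,q)\ge\alpha/10=\ve$. A correct tester thus accepts with probability at least $1-\delta$ in the first experiment, and at most $5\delta/4$ in the second.

The tester's coins, $\pi$, and $K$ have the same joint law in both experiments. Given these, the answers from $q$ have the same law too, and are independent of the answers from $p$. By the chain rule, it suffices to bound the expectation of $\KL(\cP_{\bar w}\,\|\,\E[\cP_w])$.

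Fix the coins and $\pi$, and condition on $i\in K$. If $i\in S_t$, then $|S_t\cap K|=1+X$ with $X\sim\mathrm{Bin}(|S_t|-1,\pi)$, and
\[
\E\left[\frac1{(1+X)^2}\right]\le\E\left[\frac2{(X+1)(X+2)}\right]\le\frac2{\pi^2|S_t|^2}.
\]
Minkowski's inequality gives $\E[\ell_i^2\mid i\in K]\le2r_i^2/\pi^2$. By Lemma~\ref{lem:clock}(b), the divergence averaged over $K$ is at most $\sum_i\min\{\pi,10\alpha^4r_i^2/\pi\}$. By \eqref{eq:dyadic}, its average over $\pi$ is at most $13\alpha^2N/|\Pi|$. This must be $\Omega(d)$, so $N=\Omega(d|\Pi|/\ve^2)$.
\end{proof}

\subsection{Uniformity Testing}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:identity}]
The bound $\Omega(1/\ve^2)$ is known~\cite{CRS15}. To see it, multiply $\lfloor n/2\rfloor$ entries of $\mathcal U_n$ by $1+3\ve$, and as many others by $1-3\ve$. The result is $\ve$-far from uniform, and each query contributes divergence $O(\ve^2)$. This proves the theorem when $n\le\ve^{-4}$. So assume $n>\ve^{-4}\ge10^8$. We show that $N=\Omega(\log n/\ve)$.

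Let $\alpha=4\ve$, and let $\Pi$ be the set of powers of two in $[n^{-1/2},n^{-1/4}]$, so that $|\Pi|=\Omega(\log n)$. Draw a uniform $\pi\in\Pi$ and a rate-$\pi$ subset $K$ of $[n]$. Let $p$ be proportional to the vector $w$ that equals $1+\alpha/\pi$ on $K$ and $1$ elsewhere. By Chebyshev's inequality, $\pi n/2\le|K|\le3\pi n/2$ with probability at least $99/100$. In that event, since $\pi\le\ve$,
\[
\dtv(p,\mathcal U_n)=\frac{\alpha|K|}{\pi n+\alpha|K|}\left(1-\frac{|K|}n\right)\ge\frac{2\ve}{1+2\ve}\left(1-\frac{3\ve}2\right)\ge\ve.
\]

Fix the tester's coins. For each $\pi$, define
\[
E_\pi=\{i:r_i>\pi/\alpha\},\qquad\beta_\pi=\sum_i\min\left\{\pi,\frac{\alpha^2r_i^2}\pi\right\}=\pi|E_\pi|+\sum_{i\notin E_\pi}\frac{\alpha^2r_i^2}\pi.
\]
By \eqref{eq:dyadic}, $\sum_\pi\beta_\pi\le4\alpha N$. For fixed $\pi$, we compare four laws for the answers:
\begin{itemize}
\item $\cP^0$, under $\mathcal U_n$;
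\item $\cP^1$, under the weights $\bar w$ that equal $1$ on $E_\pi$ and $1+\alpha$ elsewhere;
\item $\cP^2$, under the random weights $w$, with $K$ replaced by $K\setminus E_\pi$;
\item $\cP^3$, under the random weights $w$.
\end{itemize}
First, $\dtv(\cP^2,\cP^3)\le\Pr[K\cap E_\pi\ne\emptyset]\le\beta_\pi$. Next, the weights defining $\cP^2$ have mean $\bar w$. They are constant on $E_\pi$, and have variance at most $\alpha^2/\pi$ elsewhere. Since $\ell_i\le\bar w(i)r_i$, Lemma~\ref{lem:clock}(a) gives $\KL(\cP^1\|\cP^2)\le\beta_\pi$.

Finally, $\cP^0$ and $\cP^1$ are product laws. Let $f_{t,\pi}=|S_t\cap E_\pi|/|S_t|$. Bounding the divergence of each answer by its $\chi^2$-divergence,
\[
\KL(\cP^1\|\cP^0)\le\alpha^2\sum_tf_{t,\pi}(1-f_{t,\pi}).
\]
Call $\pi$ \emph{good} if $\beta_\pi\le1$. For good $\pi$ we have $|E_\pi|\le1/\pi$, so $f_{t,\pi}\le1/(\pi|S_t|)$. On the other hand, $f_{t,\pi}=1$ whenever $\pi<\alpha/|S_t|$, because every $i\in S_t$ has $r_i\ge1/|S_t|$. Hence, for each $t$,
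\[
\sum_{\pi\text{ good}}f_{t,\pi}(1-f_{t,\pi})\le\sum_{\pi\ge\alpha/|S_t|}\min\left\{1,\frac1{\pi|S_t|}\right\}\le\log\frac1\alpha+3\le\frac1\alpha.
\]
Let $\beta'_\pi=\KL(\cP^1\|\cP^0)$ for good $\pi$, and $\beta'_\pi=0$ otherwise. We have shown that $\sum_\pi\beta'_\pi\le\alpha N$.

For good $\pi$, Pinsker's inequality and the triangle inequality give $\dtv(\cP^0,\cP^3)\le\sqrt{\beta'_\pi}+2\sqrt{\beta_\pi}$. The same bound is trivial for the other $\pi$. By concavity, its average over $\pi$ is at most $5\sqrt{\alpha N/|\Pi|}$, for every setting of the coins. A correct tester has acceptance probabilities on $\mathcal U_n$ and on the random $p$ that differ by at least $1/3-1/100$. Therefore $N=\Omega(|\Pi|/\alpha)=\Omega(\log n/\ve)$.
\end{proof}

\section{Open Problems}\label{sec:open}
We determined the dependence on $\delta$ only for equivalence testing. For identity testing, one can repeat the tester of Theorem~\ref{thm:identity} or apply Theorem~\ref{thm:delta}, and we have not proved a matching lower bound for small $\delta$.

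Tolerant testing, raised in~\cite{KT19}, appears to need a different approach. Two distributions can be very close and still disagree completely on a region of tiny mass, and conditioning can magnify such a region.

Finally, Kamath~\cite{Kam26} asks how many rounds of adaptivity are needed to test equivalence with $\tilde O(\log\log n)$ queries. It would be interesting to know whether a few rounds suffice to locate the useful part of the chain in Lemma~\ref{lem:chain}.

\end{document}
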